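\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Corol}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fth}{\mathfrak t^{\rm hom}}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\Rh}{R^{\rm hom}}
\newcommand{\Rn}{R^{\rm net}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
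\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\sc Operator-norm homogenisation of thin periodic frameworks with high-contrast inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study planar linearised elasticity for an $\ep$-periodic framework of rods of thickness $2\ep h$, filled with a material that is softer by a factor $\ep^2$. Cherednichenko and Evans found the two-scale limit of the solutions at the critical thickness $h\sim\ep$. We approximate the resolvent in the operator norm with error $O(\ep+h)$, with no relation imposed between $h$ and $\ep$. At the critical thickness this order is sharp. For an arbitrary polygonal framework the approximation is a filled network of beams. For a rigid framework it is a homogenised system, and arbitrary bounded Lipschitz domains are covered up to an exponentially decaying boundary layer. We also determine the limit spectrum away from the boundary, and show that it can contain whole intervals that the two-scale operator misses.
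\end{abstract}

\section*{Introduction}

Two-scale convergence \cite{Ng,Al} identifies the limit of the solutions of a periodic problem for each fixed load, even when the coefficients degenerate. It gives no rate, and it does not detect oscillations whose period differs from that of the medium. Resolvent estimates in the operator norm have neither drawback, and so they also control the spectrum. For uniformly elliptic problems such estimates go back to \cite{BS,ZP05}.

A \emph{thin framework} is a periodic system of rods whose thickness $a$ is small compared with the period $\ep$. Zhikov \cite{Zh} showed that its effective elastic behaviour depends on the ratio $a/\ep^2$. In the critical case, where this ratio has a finite positive limit, the bending of individual rods survives homogenisation; the limit problem was derived by Zhikov and Pastukhova \cite{ZP03}. Media reinforced by thin networks were treated in \cite{Pa}. Cherednichenko and Evans \cite{CE} filled a framework of critical thickness with a material of relative stiffness $\ep^2$. Their main result \cite[Theorem 3.1]{CE} is the two-scale convergence, without a rate, of the solutions in a bounded Lipschitz domain. The limit system couples the macroscopic displacement, the bending of the rods and the deformation of the inclusions.

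The operator-norm estimates known to us concern other geometries. Those for high-contrast media \cite{CC,CKS,BDG,CK} have a stiff component of fixed volume fraction. Those for thin or singular structures deal with scalar equations \cite{Po,CD,CW} or with a single elastic rod \cite{CVZ}. The study \cite{KS} of high-contrast lattices starts from a beam model.

In the present work we prove an operator-norm estimate of order $\ep+h$, where $a=2\ep h$, for the problem of \cite{CE} (Theorem \ref{main}). It is uniform over the subcritical, critical and supercritical regimes. For rigid frameworks it yields the convergence theorem of \cite{CE} with a rate (Corollary \ref{twoscale}). It also changes the picture of the spectrum. The microscopic displacement need not be periodic, since bending passes from one cell to the next. The limit spectrum therefore contains Bloch bands (Theorem \ref{spectra}), as it does in the problems studied in \cite{AC,Co}. For the square network with diagonals we prove that these bands do not all reduce to points, outside a discrete set of values of $h/\ep$. Hence the spectral convergence asserted in \cite[Section 4.2]{CE} does not hold as stated.\footnote{A passage that is commented out in the arXiv source file of \cite{CE} anticipates a contribution of quasiperiodic modes, without proof.}

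The main difficulty is that the junctions, the corners of the inclusions and the boundary of the domain each produce an error of square-root order in the energy norm. We avoid this loss by comparing energies rather than solutions. On the rods we use a decomposition of displacements in the manner of Griso \cite{Gr} and a variant of the test fields of \cite{ZP03}. At the boundary we use the translation method of Nirenberg and Savar\'e \cite{Sa} and Steklov smoothing as in \cite{ZP05}. A logarithm is usually lost in Lipschitz domains, {\it cf.} \cite{KLS}; we avoid it by normalising the corrector so that the cubic term of the effective symbol vanishes. The idea of keeping the microscopic unknown on the whole lattice is taken from the double-porosity system of \cite{BDG}.

Section \ref{s1} formulates the problem and the main result. Section \ref{s2} reduces the rods to beams. In Section \ref{s3} we homogenise the beam network and complete the proof. Section \ref{s4} deals with the spectra and with the optimality of the main result.

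\section{Problem formulation and main result}\label{s1}

Let $Q=[0,1)^2$. A \emph{network} $F_1$ is a $\Z^2$-periodic, locally finite union of segments (links) that meet only at their endpoints (nodes), such that each component $Y$ of $\R^2\setminus F_1$ (face) is the interior of a simple polygon. An example is the cross-braced network $F^\times$, formed by the lines on which one of $y_1$, $y_2$, $y_1\pm y_2$ is an integer. On a link $I=[p,q]$ of length $\ell$ we put $\tau=(q-p)/\ell$ and $\nu=J\tau$, where $J$ is the rotation through $\pi/2$. We use the coordinates $y=p+s\tau+t\nu$, write $w=w_\tau\tau+w_\nu\nu$, and denote $\partial_s$ by a prime. Let $\ell_F$ be the length of $F_1\cap Q$.

For a face $Y$ define a field $m_Y$ on $\partial Y$ as follows. It is affine on each link and equals $(n_1+n_2)/(1+n_1\cdot n_2)$ at a node where the inward normals are $n_1,n_2$. Thus its inward normal component is $1$. Extend it to a Lipschitz field, in the same way for all translates of $Y$. For small $h$ the map $\Psi_Y={\rm id}+hm_Y$ takes $Y$ onto the polygon $Y^h$ obtained by moving each side inwards by $h$. The soft component is $F_0^h=\bigcup Y^h$, and the stiff component is $F_1^h=\R^2\setminus F_0^h$. If the faces are convex, $F_1^h$ is the $h$-neighbourhood of $F_1$. As in \cite{CE}, we use the measures
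\[
\mathrm d\lambda=\frac{\mathrm ds|_{F_1}}{\ell_F},\qquad
\mathrm d\lambda^h=\frac{\mathrm dy|_{F_1^h}}{|F_1^h\cap Q|},\qquad
\mathrm d\mu=\tfrac12\mathrm dy+\tfrac12\mathrm d\lambda,\qquad
\mathrm d\mu^h=\tfrac12\mathrm dy+\tfrac12\mathrm d\lambda^h .
\]

All function spaces consist of vector fields, and are complexified when Fourier transforms are used. We write $e(u)$ for the symmetric gradient, $\odot$ for the symmetrised tensor product, and $\fa(u)=\fa(u,u)$ for a symmetric form $\fa$. The norm of $L^2(\R^2,\mu)$ is $\|\cdot\|_\mu$. An unmarked norm is an operator norm or an $L^2$-norm with respect to area or length. The space $H_0^1(D)$ consists of the fields in $H^1(\R^2)$ that vanish a.e.\ outside $D$.

Let $A_0,A_1$ be constant, symmetric, positive definite elasticity tensors, and let $\Omega$ be a bounded Lipschitz domain or the whole plane. We work in the variable $y=x/\ep$, which does not affect operator norms, and put
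\[
\Omega_\ep=\ep^{-1}\Omega,\qquad \theta=h/\ep,\qquad \delta=\ep+h,
\]
\[
\fa_1^h(\vp)=\ep^{-2}\int_{F_1^h}A_1e(\vp):e(\vp)\dd\mu^h,\qquad
\fa_0^h(\vp)=\int_{F_0^h}A_0e(\vp):e(\vp)\dd\mu^h .
\]
For an open set $D$ and $f\in L^2(\R^2,\mu^h)$, let $R_Df=u\in H_0^1(D)$ be the solution of
\begin{equation}\label{orig}
\fa_1^h(u,\vp)+\fa_0^h(u,\vp)+(u,\vp)_{\mu^h}=(f,\vp)_{\mu^h}\qquad\forall\vp\in H_0^1(D).
\end{equation}
For $D=\Omega_\ep$ this is the problem of \cite{CE}. We write $\widehat R$ for its variant from \cite[Section 4.2]{CE}, in which $A_0$ is replaced by $\ep^{-2}A_1$ in the cells $n+Q$ that are not contained in $\Omega_\ep$.

\begin{Def}
A \emph{beam field} is a continuous field $w\in L^2(F_1)$ such that $w_\tau$ is affine on each link, $w_\nu\in\bigoplus_IH^2(I)$, and $w_\nu'$ is continuous at the nodes. The space $W_D$ consists of the fields in $H_0^1(D)$ whose trace on $F_1$ is a beam field. The subspace $W_D^0$ consists of those that vanish at all nodes. We omit the subscript when $D=\R^2$.
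\end{Def}

On a link $I$ let $K=K_I$ be the minimum of $A_1\eta:\eta$ over symmetric $\eta$ with $\eta\tau\cdot\tau=1$, and let $k_I=K_I/(2\ell_F\ell)$. For $u\in W$ and a nodal field $z=(z_p)\in\ell^2$ put
\[
\fb(u)=\frac{\theta^2}{6}\int K|u_\nu''|^2\dd\lambda+\frac12\int A_0e(u):e(u)\dd y,\qquad
\ft(z)=\sum_{I=[p,q]}k_I|\tau\cdot(z_q-z_p)|^2 .
\]
We write $\ft(u)$ for the value of $\ft$ at the nodal values of $u$. The \emph{network problem} defines $\Rn_Dg=u\in W_D$, for $g\in L^2(\R^2,\mu)$, by
\begin{equation}\label{net}
\ep^{-2}\ft(u,\vp)+\fb(u,\vp)+(u,\vp)_\mu=(g,\vp)_\mu\qquad\forall\vp\in W_D .
\end{equation}
The homogenised tensor of \cite{Zh,CE} is given by
\begin{equation}\label{Ahom}
\tfrac12\Ah\eta:\eta=\min_N\sum_{I\ {\rm mod}\ \Z^2}k_I\bigl|\ell\,\eta\tau\cdot\tau+\tau\cdot(N_q-N_p)\bigr|^2,
\end{equation}
where $N$ runs over periodic nodal fields. We put $\fth(u)=\frac12\int\Ah e(u):e(u)\dd y$.

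\begin{Def}
The network is \emph{rigid} if $\Ah$ is positive definite and $\sum_I|z_q-z_p|^2\le C\ft(z)$ for all $z\in\ell^2$.
\end{Def}

Every periodic triangulation is rigid, and in particular so is $F^\times$. Indeed, the elongations of the sides of a triangle control the strain of the affine interpolant. The two properties then follow from Jensen's inequality and from Korn's inequality in $\R^2$.

For a rigid network the \emph{homogenised problem} is to find $(u_0,U)\in H_0^1(\Omega_\ep)\times W_D^0$ such that
\begin{equation}\label{hom}
\ep^{-2}\fth(u_0,\vp_0)+\fb(U,\Phi)+(u_0+U,\vp_0+\Phi)_\mu=(g,\vp_0+\Phi)_\mu
\end{equation}
for all $(\vp_0,\Phi)$ in the same space. We put $\Rh_Dg=u_0+U$ and $\Rh=\Rh_{\R^2}$. The energies in \eqref{hom} are those of the two-scale system of \cite{CE}; the factor $\ep^{-2}$ disappears in the variable $x$. The difference is that $U$ is a single field on the lattice rather than a family of periodic fields.

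It remains to relate the two measures. The set $F_1^h$ is the union of the collars $\overline Y\setminus Y^h$, which are parametrised by
\[
\Xi_Y(y,r)=y+rh\,m_Y(y),\qquad (y,r)\in\partial Y\times[0,1],
\]
with Jacobian $h(1+O(h))$. Define $\Pi=\Psi_Y^{-1}$ on $Y^h$ and $\Pi(\Xi_Y(y,r))=y$. This map moves points by $O(h)$ and collapses $F_1^h$ onto $F_1$. The density of $\mu^h$ on $F_1^h$ is $(1+O(h))/(4\ell_Fh)$, so the image of $\mu^h$ under $\Pi$ is $j\mu$ with $j=1+O(h)$. Hence
\[
\cE u=(j^{-1/2}u)\circ\Pi
\]
is an isometry from $L^2(\R^2,\mu)$ into $L^2(\R^2,\mu^h)$.

We call $D$ \emph{polygonal} if it is the interior of a union of closed faces. Fix $r_0>0$. A polygonal $D$ \emph{fits} $\Omega_\ep$ if the symmetric difference of the two sets lies within distance $r_0$ of $\partial\Omega_\ep$; for $\Omega=\R^2$ this means $D=\R^2$. Unless $\theta$ is stated to be fixed, the constants $C,c>0$ depend only on $F_1,A_0,A_1,\Omega,r_0$.

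\begin{Thrm}\label{main}
Let $\delta=\ep+h$ be sufficiently small, the ratio $h/\ep$ being arbitrary.

{\rm(i)} For every network and every polygonal $D$,
\[
\|R_D-\cE\Rn_D\cE^*\|\le C(\ep+h).
\]

{\rm(ii)} If the network is rigid and $D$ fits $\Omega_\ep$, then
\[
\|R_D-\cE\Rh_D\cE^*\|\le C(\ep+h).
\]

{\rm(iii)} Let the network be rigid and let $\Omega$ be any bounded Lipschitz domain. Put $\rho(y)=\exp(-c\dist(y,\R^2\setminus\Omega_\ep))$ and $\varpi=(\ep+h+\rho^2)^{1/2}$. Then
\[
\bigl\|\varpi^{-1}(R_{\Omega_\ep}-\cE\Rh\cE^*)f\bigr\|_{\mu^h}\le C\|\varpi f\|_{\mu^h}\qquad\forall f\in L^2(\R^2,\mu^h),
\]
and the same holds with $\widehat R$ in place of $R_{\Omega_\ep}$.
\end{Thrm}

Part (ii) applies to $D=\Omega_\ep$ whenever this set is polygonal. Examples are the plane, and the unit square with $F_1=F^\times$ and $1/\ep\in\mathbb N$. In (iii) the weight accounts for the faces cut by the boundary. The error is $O(\delta)$ if load and observation are at distance at least $C\ep|\log\delta|$ from $\partial\Omega$ in the variable $x$. Proposition \ref{sharp} shows that the order is sharp at the critical thickness, and that neither rigidity nor the weight can be dropped.

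\section{Structure of solutions on the two components}\label{s2}

In this section the network is arbitrary, and we prove Theorem \ref{main}(i).

\subsection{Comparison of energies}

Each of our solution operators has the form $R=\iota\iota^*$, where $\iota$ maps an energy space $V$ into an $L^2$-space. With $\cI(v)=2(f,\iota v)-\|v\|_V^2$ we have, for every $v\in V$,
\begin{equation}\label{var}
(Rf,f)=\max_V\cI=\cI(v)+\sup_{\|\zeta\|_V=1}|(f,\iota\zeta)-(v,\zeta)_V|^2 .
\end{equation}
These operators are self-adjoint, so it suffices to compare the maxima for $\|f\|=1$.

Fix $M>2+\max|m_Y|$. The set $F_1^h$ splits into the rods $S_I=\{Mh<s<\ell-Mh,\ |t|<h\}$ and the junctions $Z_p$. The polygon $h^{-1}(Z_p-p)$ is Lipschitz and independent of $h$. For a beam field $w$ put
\[
\fa_1(w)=\frac{\ep^{-2}}{2\ell_F}\int_{F_1}K\Bigl(|w_\tau'|^2+\frac{h^2}3|w_\nu''|^2\Bigr)\dd s,\qquad
\mathsf n(w)^2=\fa_1(w)+\|w\|^2 .
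\]
Then $\ep^{-2}\ft+\fb=\fa_1+\fa_0$ on $W$, where $\fa_0(u)=\frac12\int A_0e(u):e(u)\dd y$. Interpolation on each link gives
\begin{equation}\label{interp}
\|w_\tau'\|+h\|w\|_{\bigoplus H^2(I)}\le C\delta\,\mathsf n(w).
\end{equation}
Let $r_p(y)=w(p)+w_\nu'(p)J(y-p)$. We measure the distance between $\vp\in H^1(F_1^h)$ and $w$ in two ways:
\begin{align*}
d(\vp,w)^2&=\sum_Y\|\vp\circ\Xi_Y-w\|^2_{H^1(\partial Y\times(0,1))},\\
X(\vp,w)^2&=\frac1h\sum_p\int_{Z_p}\bigl(|\nabla(\vp-r_p)|^2+h^{-2}|\vp-r_p|^2\bigr)+\frac1h\sum_I\int_{S_I}|\nabla\vp-w_\nu'(s)J|^2 .
\end{align*}

\begin{Lem}\label{close}
One has $d(\vp,w)\le C\bigl(X(\vp,w)+\delta\,\mathsf n(w)\bigr)$.
\end{Lem}

\begin{proof}
The function $\omega=w_\nu'$ belongs to $H^1(F_1)$. On $Z_p$ the point $\Pi(y)$ lies within $Ch$ of $p$. On $S_I$ it lies on $I$, within $Ch$ of $p+s\tau$. Hence
\[
h^{-1/2}\|\nabla\vp-(\omega\circ\Pi)J\|_{L^2(F_1^h)}\le X+Ch\|\omega'\| .
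\]
The field $g_Y=\vp\circ\Xi_Y-w$ satisfies
\[
\partial_sg_Y=(\nabla\vp\circ\Xi_Y)(\tau+rhm_Y')-\omega J\tau-w_\tau'\tau,\qquad
\partial_rg_Y=h(\nabla\vp\circ\Xi_Y)m_Y .
\]
By \eqref{interp}, these derivatives obey the required bound. Let $p$ be a vertex of $Y$. The part $\{|y-p|<h\}$ of $\partial Y\times(0,1)$ is mapped into $Z_p$, and there
\[
g_Y=(\vp-r_p)\circ\Xi_Y+O\bigl(h\max_{\partial Y}|w'|\bigr).
\]
The mean squares of the $g_Y$ over these parts therefore have sum at most $C(hX^2+\delta^2\mathsf n(w)^2)$. Integration in $s$ now bounds $g_Y$ in $L^2$.
\end{proof}

\subsection{Approximation on the stiff component}

\begin{Lem}\label{down}
Let $D$ be polygonal and $\vp\in H_0^1(D)$. There is a beam field $w$, vanishing outside $D$, such that
\[
\fa_1(w)\le(1+Ch)\fa_1^h(\vp),\qquad X(\vp,w)^2\le C\ep^2\fa_1^h(\vp).
\]
\end{Lem}

\begin{proof}
Let $E_p^2$ and $E_I^2$ be the integrals of $h^{-1}|e(\vp)|^2$ over $Z_p$ and $S_I$. Their total sum is at most $C\ep^2\fa_1^h(\vp)$.

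For $p\in D$ let $r_p=z_p+\omega_pJ(y-p)$ be the $L^2(Z_p)$-projection of $\vp$ onto rigid motions. For $p\notin D$ let $r_p=0$; in this case $\vp$ vanishes on a sector of $Z_p$. In both cases the scaled Korn inequality gives
\begin{equation}\label{kornZ}
\|\nabla(\vp-r_p)\|_{L^2(Z_p)}+h^{-1}\|\vp-r_p\|_{L^2(Z_p)}\le Ch^{1/2}E_p .
\end{equation}
Divide each rod into rectangles of length comparable to $h$. If $I$ is a side of a face outside $D$, then $\vp$ vanishes on half of each rectangle. Thus $\|\nabla\vp\|_{L^2(S_I)}\le Ch^{1/2}E_I$, and we take $w=0$ on $I$. On any other link put
\[
\bar\vp(s)=\frac1{2h}\int_{-h}^h\vp\dd t,\qquad \omega(s)=-\frac3{2h^3}\int_{-h}^ht\vp_\tau\dd t .
\]
For a rigid motion, $\omega$ is its angle of rotation. Korn's inequality on the rectangles therefore yields
\begin{equation}\label{kornS}
h^{-1/2}\|\nabla\vp-\omega J\|_{L^2(S_I)}+\|\bar\vp_\nu'-\omega\|_{L^2(Mh,\ell-Mh)}\le CE_I .
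\end{equation}
By the definition of $K$ and Bessel's inequality in $t$,
\begin{equation}\label{bessel}
\frac1{2h}\int_{S_I}A_1e(\vp):e(\vp)\ge K\int_{Mh}^{\ell-Mh}\Bigl(|\bar\vp_\tau'|^2+\frac{h^2}3|\omega'|^2\Bigr)\dd s .
\end{equation}
The trace inequality and \eqref{kornZ} give
\[
|\bar\vp(Mh)-z_p-Mh\omega_p\nu|+h|\omega(Mh)-\omega_p|\le Ch^{1/2}E_p .
\]
Extend $\bar\vp$ and $\omega$ affinely to $[0,Mh]$ with the values $z_p$ and $\omega_p$ at $0$, and likewise at the other end. Then
\begin{equation}\label{ends}
\int_0^{Mh}\bigl(|\bar\vp_\tau'|^2+|\bar\vp_\nu'-\omega|^2+h^2|\omega'|^2\bigr)\dd s\le CE_p^2 .
\end{equation}

To reduce the constant here we stretch the end intervals. Let $\sigma$ be the piecewise affine homeomorphism of $[0,\ell]$ with $\sigma(M'h)=Mh$ and $\sigma(\ell-M'h)=\ell-Mh$. Composition with $\sigma$ multiplies a Dirichlet integral by $M/M'$ on the end intervals and by $1+O(h)$ on the middle one. Fix $M'$ so large that $M/M'$ times the contribution of \eqref{ends} is dominated by the elastic energy of $Z_p$. With \eqref{bessel} we obtain
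\begin{equation}\label{stretched}
\frac{\ep^{-2}}{2\ell_F}\sum_IK\int_0^\ell\Bigl(|(\bar\vp_\tau\circ\sigma)'|^2+\frac{h^2}3|(\omega\circ\sigma)'|^2\Bigr)\dd s\le(1+Ch)\fa_1^h(\vp).
\end{equation}
Let $w_\tau$ be affine with the end values of $\bar\vp_\tau$. With $\psi(x)=3x^2-2x^3$ put
\[
w_\nu(s)=z_p\cdot\nu+\int_0^s\omega\circ\sigma+\gamma\,\psi(s/\ell),\qquad \gamma=\int_0^\ell(\bar\vp_\nu'-\omega\circ\sigma).
\]
This is a beam field with $w(p)=z_p$ and $w_\nu'(p)=\omega_p$. Since $\|\omega\circ\sigma-\omega\|\le Ch\|\omega'\|$, the bounds \eqref{kornS}--\eqref{ends} give
\[
|\gamma|+\|w_\nu'-\omega\|_{L^2(I)}\le C(E_I+E_p+E_q).
\]
Together with \eqref{kornZ} and \eqref{kornS}, this bounds $X$. Finally, $\|w_\tau'\|\le\|(\bar\vp_\tau\circ\sigma)'\|$, and the terms with $\gamma$ add at most $Ch\,\fa_1^h(\vp)^{1/2}$ to $\fa_1(w)^{1/2}$. The energy bound thus follows from \eqref{stretched}.
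\end{proof}

\begin{Lem}\label{up}
Let $D$ be polygonal, let $\|g\|_\mu\le1$, and let $w$ be the trace of $u=\Rn_Dg$. There is $\vp\in H^1(F_1^h)$, vanishing outside $D$, such that
\[
\fa_1^h(\vp)\le\fa_1(w)+C\delta,\qquad X(\vp,w)\le C\ep .
\]
\end{Lem}

\begin{proof}
By \eqref{net}, $\mathsf n(w)\le C$. We first bound $w_\nu'''$. If a face adjacent to $I$ is outside $D$, then $w=0$ on $I$. Otherwise, for $\phi\in C_0^\infty(0,\ell)$, test \eqref{net} with a field supported in the two adjacent faces, equal to $\phi\nu$ on $I$ and to zero on the other links, and of $H^1$-norm at most $C\|\phi'\|$. This gives
\[
\theta^2\Bigl|\int_Iw_\nu''\phi''\Bigr|\le C_I\|\phi'\|,\qquad \sum_IC_I^2\le C .
\]
So $w_\nu'''$ is the sum of a constant and a function of norm at most $\theta^{-2}C_I$. The constant is at most $C(\|w_\nu''\|_{L^2(I)}+\theta^{-2}C_I)$. As $h/\theta=\ep$, we conclude that
\begin{equation}\label{third}
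h\theta\|w_\nu'''\|\le C\delta .
\end{equation}

Put $\vp=r_p$ on $Z_p$. On a link write $w_\nu=\alpha+v$, where $\alpha$ is affine and $v$ vanishes at the ends, so that $\|v\|_{H^2}\le C\|w_\nu''\|$. Let $\sigma$ now be the increasing affine map of $[Mh,\ell-Mh]$ onto $[0,\ell]$. Put
\[
a=w_\tau\circ\sigma,\qquad b=\alpha+v\circ\sigma+\pi_3 ,
\]
where the cubic $\pi_3$ is chosen so that $b$ has the value and slope of $r_p\cdot\nu$ and $r_q\cdot\nu$ at the respective ends. Its coefficients are $O(h\|w_\nu''\|_{L^2(I)})$. Thus, on each link, $a'=(1+O(h))w_\tau'$ and
\[
\|b''\|\le(1+Ch)\|w_\nu''\|,\qquad \|b'-w_\nu'\|\le Ch\|w_\nu''\|,\qquad \|b'''\|\le C(\|w_\nu'''\|+h\|w_\nu''\|).
\]
Write the minimiser in the definition of $K$ as $\eta_I=\tau\odot\tau+c_I\odot\nu$. Let $\chi(s)$ vanish at the ends of the rod, equal $1$ at distance at least $h$ from them, and be affine in between. On $S_I$ define
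\[
\vp=(a-tb')\tau+b\nu+\chi\,\bigl(ta'-\tfrac12t^2b''\bigr)c_I .
\]
This matches $r_p$ and $r_q$, and
\begin{equation}\label{pointwise}
|\nabla\vp-b'J|\le C(|a'|+h|b''|+h^2|b'''|).
\end{equation}
With \eqref{third}, this gives $X\le C\ep$.

Where $\chi=1$ we have $e(\vp)=(a'-tb'')\eta_I+O(h^2|b'''|)$. The first term has energy at most $(1+Ch)\fa_1(w)$. By \eqref{third}, all terms with $b'''$ add $O(\delta)$ to $\fa_1^h(\vp)^{1/2}$. By \eqref{pointwise}, the remaining energy of the parts where $\chi\ne1$ is at most
\[
Ch\sum_I\bigl(\ep^{-2}|a'|^2+\theta^2\max|b''|^2\bigr)\le Ch+C\,\theta\|b''\|\,h\theta\|b'''\|\le C\delta .
\]
Finally, if $Y$ is outside $D$, then $w=0$ on $\partial Y$ and $r_p=0$ at its vertices. So $\vp=0$ on its collar.
\end{proof}

\subsection{Approximation on the soft component}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Given $\vp\in H^1(F_1^h)$ and a beam field $w$, let $v_Y$ be the harmonic extension to $Y$ of $(w-\vp\circ\Psi_Y)|_{\partial Y}$. The trace theorem on the fixed cylinder $\partial Y\times(0,1)$ gives
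\begin{equation}\label{fill}
\sum_Y\|v_Y\|^2_{H^1(Y)}\le Cd(\vp,w)^2 .
\end{equation}
The relation $u=\vp\circ\Psi_Y+v_Y$ in $Y$ is a bijection between the $H^1(\R^2)$-extensions of $\vp$ and the $H^1(\R^2)$-extensions $u$ of $w$. If $\vp$ and $w$ vanish outside $D$, it preserves this property. Recall that $\nabla\Psi_Y=I+O(h)$ and $\|\nabla u\|^2\le2\|e(u)\|^2$. For related fields we therefore have
\begin{equation}\label{soft}
\|\vp-\cE u\|_{\mu^h}\le C(d+h\|u\|_\mu),\qquad
|\fa_0^h(\vp)^{1/2}-\fa_0(u)^{1/2}|\le C\bigl(d+h\,\fa_0(u)^{1/2}\bigr).
\end{equation}

Let $\|f\|_{\mu^h}=1$ and $g=\cE^*f$. First take $\vp=R_Df$, and $w$ from Lemma \ref{down}. Since $\|w\|\le C(1+d)$, Lemma \ref{close} gives $d\le C\delta$ for small $\delta$. Insert the related $u\in W_D$ in \eqref{var}. By \eqref{soft},
\[
(\Rn_Dg,g)_\mu\ge(R_Df,f)_{\mu^h}-C\delta .
\]
Next take $u=\Rn_Dg$, and $\vp$ from Lemma \ref{up}. Again $d\le C\delta$, and the related extension of $\vp$ gives $(R_Df,f)_{\mu^h}\ge(\Rn_Dg,g)_\mu-C\delta$.
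\end{proof}

\section{Homogenisation theorem}\label{s3}

Throughout this section the network is rigid.

\subsection{Homogenised system of equations}

A field $U\in W^0$ has $U_\tau=0$ on $F_1$. A rigid motion with zero tangential component on $\partial Y$ is a translation, by Stokes' theorem, and hence vanishes. Therefore
\begin{equation}\label{pinned}
\|U\|_{H^1(Y)}\le C\|e(U)\|_{L^2(Y)},\qquad \|U_\nu\|_{H^2(I)}\le C\|U_\nu''\|_{L^2(I)} .
\end{equation}
Multiplication by a scalar function that is bounded in $C^2$ preserves $W^0$. By \eqref{pinned}, it is bounded with respect to $\fb$, uniformly in $\theta$.

Let $P_D$ be the solution operator in $L^2(\R^2,\mu)$ of the form $\fb+\|\cdot\|_\mu^2$ on $W_D^0$, and put $P=P_{\R^2}$. Let $G$ be the solution operator of $\ep^{-2}\fth+\|\cdot\|_\mu^2$ on $H_0^1(\Omega_\ep)$. Then $\|G\|\le1$, and $\|P_D\|\le1-c$ by \eqref{pinned}. The problem \eqref{hom} reads
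\begin{equation}\label{system}
u_0=G(g-U),\qquad U=P_D(g-u_0).
\end{equation}
For any two operators with these bounds, \eqref{system} has a unique solution. Moreover, a pair that satisfies it up to an error is within $C$ times that error of the solution. We write $u_0+U=\cF(G,P_D)g$. The map $\cF$ is Lipschitz in both arguments, and $\cF(0,P_D)=P_D$.

Under the Floquet transform, $P$ is the direct integral of compact operators $P(\kappa)$ in $L^2(Q,\mu)$, where $\kappa\in Q^*=[-\pi,\pi]^2$. They are defined by the same form, taken over one period, on the space $W^0(\kappa)$ of fields with $U(y+n)=e^{i\kappa\cdot n}U(y)$. Multiplication by $e^{i(\kappa'-\kappa)\cdot y}$ and \eqref{pinned} show that
\begin{equation}\label{lip}
\|P(\kappa)-P(\kappa')\|\le C|\kappa-\kappa'| .
\end{equation}

For $z\in\ell^2$ define $\cL z\in W$ as follows. On a link, its tangential part interpolates $z\cdot\tau$ affinely, and its normal part is $z_p\cdot\nu+(z_q-z_p)\cdot\nu\,\psi(s/\ell)$, with $\psi(x)=3x^2-2x^3$. In the faces it is harmonic. By rigidity,
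\begin{equation}\label{lift}
\|\nabla\cL z\|^2\le C\ft(z),\qquad \fb(\cL z)\le C(1+\theta^2)\ft(z)\le C\delta^2\ep^{-2}\ft(z).
\end{equation}
Let $\ell^2_D$ consist of the nodal fields that vanish outside a polygonal set $D$. Then $W_D=\cL\ell^2_D\dotplus W_D^0$. By \eqref{lift}, the elastic energy of $\cL z+U$ equals
\[
(1+O(\delta))\bigl(\ep^{-2}\ft(z)+\fb(U)\bigr).
\]
Define $G_D^{\rm net}=\cL\cL^*$, where $\ell^2_D$ carries the squared norm $\ep^{-2}\ft(z)+\|\cL z\|^2_\mu$. It follows from \eqref{var} that
\begin{equation}\label{decouple}
\|\Rn_D-\cF(G_D^{\rm net},P_D)\|\le C\delta .
\end{equation}

\subsection{The macroscopic estimate}

Let $\hat u$ be the unitary Fourier transform of $u$, and put
\[
[u]^2=\int\min(|\xi|^2,1)\,|\xi|^2|\hat u(\xi)|^2\dd\xi .
\]
This is comparable to $\int_{|a|<1}\|\nabla u(\cdot+a)-\nabla u\|^2\dd a$, and $\|\nabla u(\cdot+a)-\nabla u\|\le C(1+|a|)[u]$.

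\begin{Lem}\label{corrector}
There is a linear map $\cC:H^1(\R^2)\to\ell^2$ such that $(\cC u)_p$ depends only on the values of $u$ within a fixed distance of $p$, and
\begin{gather}
\|\cL\cC u-u\|_\mu\le C\|\nabla u\|,\label{c1}\\
|\ft(\cC u)-\fth(u)|\le C[u]^2,\label{c2}\\
|\ft(\cC u,z)-\fth(u,\cL z)|\le C[u]\,\ft(z)^{1/2}\qquad\forall z\in\ell^2 .\label{c3}
\end{gather}
\end{Lem}

\begin{proof}
Let $N(\eta)$ be a minimiser in \eqref{Ahom} that is linear in $\eta$. Let $\phi$ be the convolution of the indicator of $Q$ with a real $C_0^\infty$-function of integral $1$. For real matrices $\Lambda_1,\Lambda_2$, to be chosen below, put
\[
u^\sharp=\phi*(u+\Lambda_1\partial_1u+\Lambda_2\partial_2u),\qquad
(\cC u)_p=u^\sharp(p)+N_p\bigl(e(u^\sharp)(p)\bigr).
\]
The map $\cL\cC$ acts within a fixed distance, commutes with integer shifts and preserves constants. So \eqref{c1} follows from the Poincar\'e inequality.

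Write $z_p=(2\pi)^{-1}\int_{Q^*}e^{i\kappa\cdot p}\tilde z_p(\kappa)\dd\kappa$, with $\tilde z(\kappa)$ a periodic nodal field. For periodic $\zeta$, and for $I$ in a set of representatives modulo $\Z^2$, put
\[
(B(\xi)\zeta)_I=k_I^{1/2}\,\tau\cdot(e^{i\xi\cdot q}\zeta_q-e^{i\xi\cdot p}\zeta_p).
\]
Then $\ft(z)=\int_{Q^*}|B(\kappa)\tilde z|^2\dd\kappa$. Put $\Theta(\xi)=\int\phi e^{-i\xi\cdot y}\dd y$ and $\Lambda(\xi)=\xi_1\Lambda_1+\xi_2\Lambda_2$, and define
\[
\beta^0(\xi)v=\Theta(\xi)B(\xi)\bigl(v+iN(v\odot\xi)\bigr),\quad v\in\mathbb C^2,\qquad \beta=\beta^0(1+i\Lambda).
\]
The Schwartz function $\Theta$ vanishes on $2\pi\Z^2\setminus\{0\}$. Hence, with $\varrho_u(\kappa)^2=\sum_{n\ne0}|\hat u(\kappa+2\pi n)|^2$,
\begin{equation}\label{alias}
B(\kappa)\widetilde{\cC u}(\kappa)=\sum_{n\in\Z^2}(\beta\hat u)(\kappa+2\pi n)=\beta(\kappa)\hat u(\kappa)+O(|\kappa|\varrho_u(\kappa)).
\end{equation}
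Note also that
\begin{equation}\label{tails}
\int_{Q^*}\bigl(\varrho_u^2+|\kappa|^4|\hat u|^2\bigr)+\int_{\R^2\setminus Q^*}|\xi|^2|\hat u|^2\le C[u]^2 .
\end{equation}
We have $\beta(0)=0$, and the linear part $\beta_1$ of $\beta$ does not depend on $\Lambda$. By \eqref{Ahom} and its Euler equation, the range of $\beta_1(\xi)$ is orthogonal to that of $B(0)$, and $\beta_1^*\beta_1=A(\xi)$. Here $A(\xi)$ is the symbol of $\fth$:
\[
A(\xi)v\cdot v'=\tfrac12\Ah(v\odot\xi):(v'\odot\xi).
\]

We now choose $\Lambda$. The matrix $(\beta^0)^*\beta^0$ is Hermitian, and is conjugated when $\xi$ changes sign. Its cubic Taylor term is therefore $i\gamma(\xi)J$, with a real cubic form $\gamma$. The cubic term of $\beta^*\beta$ is $i(\gamma J+A\Lambda-\Lambda^TA)$, and
\[
(A\Lambda-\Lambda^TA)_{12}=A_{11}\Lambda_{12}+A_{12}(\Lambda_{22}-\Lambda_{11})-A_{22}\Lambda_{21}.
\]
The quadratic form $A_{11}$ is positive definite, hence irreducible over $\R$. Suppose that $A_{12}$ and $A_{22}$ were both multiples of it. Then $A(\xi)=0$ for some complex $\xi\ne0$. The non-degenerate bilinear form $\Ah$ on the three-dimensional space of complex symmetric matrices would then vanish on the two-dimensional subspace $\{v\odot\xi\}$, which is impossible.

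Thus $A_{11}$ is coprime to some $A'\in\{A_{12},A_{22}\}$. The map $(l,l')\mapsto A_{11}l+A'l'$ from pairs of linear forms to cubic forms is then injective. Both spaces have dimension four, so it is onto. We can therefore choose $\Lambda$ such that
\[
\beta(\kappa)^*\beta(\kappa)=A(\kappa)+O(|\kappa|^4).
\]
Squaring \eqref{alias} and using \eqref{tails}, we obtain \eqref{c2}.

For \eqref{c3}, let $v=\cL z$ and $z'_p=(\phi*v)(p)$. The map $z\mapsto z'$ acts within a fixed distance and preserves constants, so $\|z-z'\|_{\ell^2}^2\le C\ft(z)$. Also $\tilde z'_p(\kappa)=\hat v(\kappa)+O(|\kappa||\hat v(\kappa)|+\varrho_v(\kappa))$. By \eqref{lift}, it follows that $\tilde z=\hat v+\zeta$ with $\int_{Q^*}|\zeta|^2\le C\ft(z)$. Modulo the range of $B(0)$,
\[
B(\kappa)\tilde z=\beta_1(\kappa)\hat v+O(|\kappa|^2|\hat v|+|\kappa||\zeta|).
\]
Hence, by \eqref{alias} and \eqref{tails}, consecutive quantities in the list
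\[
\ft(\cC u,z),\qquad \int_{Q^*}(\beta_1\hat u,B\tilde z),\qquad \int_{Q^*}(A\hat u,\hat v),\qquad \fth(u,v)
\]
differ by $O([u]\,\ft(z)^{1/2})$.
\end{proof}

\begin{Prop}\label{macro}
If $D$ fits $\Omega_\ep$, then $\|G_D^{\rm net}-G\|\le C\ep$.
\end{Prop}

\begin{proof}
Since $\Omega$ is Lipschitz, there are finitely many smooth functions $\phi_j$, with sum $1$ near $\overline\Omega$, and unit vectors $e_j$ with the following property. If $x\in\overline\Omega$ is within $c$ of the support of $\phi_j$ and $0<t<c$, then the disc of radius $ct$ about $x+te_j$ lies in $\Omega$. For $\Omega=\R^2$ take the single function $1$. Put
\[
v_j=\phi_j(\ep\,\cdot)v,\qquad \cS v=\sum_jv_j(\cdot-t_0e_j).
\]
Fix $t_0$ so large that $ct_0>1$ and that, for small $\ep$, the operator $\cS$ maps $H_0^1(D)$ into $H_0^1(\Omega_\ep)$ and $\cC\cS$ maps $H_0^1(\Omega_\ep)$ into $\ell_D^2$. For $v$ in either space, the trace inequality gives
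\begin{equation}\label{push}
\|\cS v-v\|_\mu\le C(\|\nabla v\|+\ep\|v\|).
\end{equation}

Let $\|g\|_\mu=1$ and $u=Gg$, so that $\|\nabla u\|\le C\ep$. Testing the equation for $u$ with $\phi_j(\ep\,\cdot)v$ and integrating by parts, we find $|\fth(u_j,v)|\le C\ep^2\|v\|_\mu$ for all $v\in H_0^1(\Omega_\ep)$. If $|a-t_0e_j|<1$, then $u_j^a=u_j(\cdot-a)$ belongs to $H_0^1(\Omega_\ep)$. Since $\fth$ is translation invariant,
\[
\fth(u_j^a-u_j)=-2\,\fth(u_j,u_j^a-u_j)\le C\ep^2\|\nabla u_j\|\le C\ep^3 .
\]
Every vector in the unit disc is a difference of two such vectors $a$. By Korn's inequality $[u_j]\le C\ep^{3/2}$, and so
\begin{equation}\label{besov}
[u]+[\cS u]+\|\nabla(\cS u-u)\|\le C\ep^{3/2}.
\end{equation}

We apply \eqref{var} to $G_D^{\rm net}$, with the trial field $z=\cC\cS u$. By \eqref{c1} and \eqref{push}, $\|\cL z-u\|_\mu\le C\ep$. Let $\cI^{\rm net}$ and $\cI$ be the functionals for $G_D^{\rm net}$ and $G$. By \eqref{c2} and \eqref{besov},
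\[
\cI^{\rm net}(z)=\cI(\cS u)+O(\ep)=\cI(u)-\ep^{-2}\fth(\cS u-u)+O(\ep)=(Gg,g)_\mu+O(\ep).
\]
It remains to bound the last term in \eqref{var}. Let $\zeta\in\ell_D^2$ have unit energy norm and put $v=\cL\zeta$, so that $\|\nabla v\|\le C\ep$. Then
\[
\fth(u,\cS v-v)=\sum_j\fth\bigl(u(\cdot+t_0e_j)-u,v_j\bigr)=O(\ep^{5/2}).
\]
Together with \eqref{c3}, \eqref{push} and \eqref{besov}, this gives
\[
\ep^{-2}\ft(z,\zeta)=\ep^{-2}\fth(u,\cS v)+O(\ep^{1/2})=(g-u,\cS v)_\mu+O(\ep^{1/2})=(g-\cL z,v)_\mu+O(\ep^{1/2}).
\]
The last term in \eqref{var} is therefore $O(\ep)$.
\end{proof}

\subsection{Convergence of solutions}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
Part (ii) follows from (i), \eqref{decouple}, Proposition \ref{macro} and the Lipschitz continuity of $\cF$.

For (iii) we first show that, whenever $D$ fits $\Omega_\ep$,
\begin{equation}\label{local}
0\le((P-P_D)k,k)_\mu\le C\|\rho k\|_\mu^2\qquad\forall k\in L^2(\R^2,\mu).
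\end{equation}
We use an exponential weight, as in \cite{CT}. Mollify the distance in the definition of $\rho$ at unit scale. This changes $\rho$ by a bounded factor, and ensures $|\nabla\rho|+|\nabla^2\rho|\le Cc\rho$. Put $U=Pk$ and $V=\rho U$. By \eqref{pinned}, $\fb(\rho^{-1}V,\rho V)\ge(1-Cc)\fb(V)$. For small $c$, testing with $\rho V$ thus gives
\[
\fb(V)+\|V\|_\mu^2\le C\|\rho k\|^2_\mu .
\]
Let $\chi$ be a smooth cut-off that equals $1$ outside $D$ and vanishes where $\dist(y,\R^2\setminus\Omega_\ep)>r_0+3$. Then $(1-\chi)U\in W_D^0$, and $\chi/\rho$ is bounded in $C^2$. The middle term of \eqref{local} is the squared energy distance from $U$ to $W_D^0$. It is therefore at most the energy of $\chi U=(\chi/\rho)V$, which proves \eqref{local}.

Maximising first over $U$ in \eqref{var}, we get
\[
(\Rh_Dg,g)_\mu=\max_{v\in H_0^1(\Omega_\ep)}\bigl\{2(g,v)_\mu-\|v\|_\mu^2-\ep^{-2}\fth(v)+(P_D(g-v),g-v)_\mu\bigr\}.
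\]
Let $v$ be the maximiser for $D=\R^2$. The trace inequality and Hardy's inequality, whose constant is invariant under scaling, give $\|\rho v\|_\mu\le C\|\nabla v\|\le C\ep\|g\|_\mu$. By \eqref{local},
\[
0\le((\Rh-\Rh_D)g,g)_\mu\le C\bigl(\|\rho g\|_\mu^2+\ep^2\|g\|_\mu^2\bigr).
\]
Since $\rho\circ\Pi$ is comparable to $\rho$, part (ii) now yields
\begin{equation}\label{weighted}
|((R_D-\cE\Rh\cE^*)f,f)_{\mu^h}|\le C\|\varpi f\|^2_{\mu^h}.
\end{equation}

Let $D^+$ be formed by the faces that meet $\Omega_\ep$. Let $D^-$ be formed by those at distance more than $2$ from its complement. Both sets fit $\Omega_\ep$, with $r_0$ depending only on $F_1$. By \eqref{var}, $R_{D^-}\le\widehat R\le R_{\Omega_\ep}\le R_{D^+}$. So \eqref{weighted} holds for $R_{\Omega_\ep}$ and $\widehat R$ too. It says that the self-adjoint operator $\varpi^{-1}(R_{\Omega_\ep}-\cE\Rh\cE^*)\varpi^{-1}$ has norm at most $C$, and likewise for $\widehat R$.
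\end{proof}

We now recover the two-scale limit. Let $\mathcal H=L^2(\Omega\times Q,\mathrm dx\times\mathrm d\mu)$ and $\langle f\rangle=\int_Qf\dd\mu$. Let $G^0f=u\in H_0^1(\Omega)$ solve $-\frac12{\rm div}\,\Ah e(u)+u=\langle f\rangle$. With $P(0)$ acting in the variable $y$,
\[
R^0=\cF(G^0,P(0))
\]
is the solution operator of the two-scale system \cite[(3.1)]{CE}. Extend $f\in\mathcal H$ by zero, and put
\[
(Tf)(n+y)=\ep\int_Qf(\ep(n+y'),y)\dd y'\quad(n\in\Z^2,\ y\in Q),\qquad
\mathsf m_f(\ep)=\sup_{|a|\le\ep}\|f(\cdot+a,\cdot)-f\|_{L^2(\R^2\times Q,\mathrm dx\times\mathrm d\mu)} .
\]
The factor $\ep$ accounts for the change of variables, so that $\|T\|\le1$ and $\|Tf\|_\mu\to\|f\|_{\mathcal H}$.

\begin{Corol}\label{twoscale}
For a bounded Lipschitz domain $\Omega$ and all $f\in\mathcal H$,
\[
\|R_{\Omega_\ep}\cE Tf-\cE TR^0f\|_{\mu^h}\le C\bigl(\delta^{1/2}\|f\|_{\mathcal H}+\mathsf m_f(\ep)\bigr),
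\]
and the same holds for $\widehat R$.
\end{Corol}

The right-hand side always tends to zero, and it is $O(\delta^{1/2})$ if $f$ is $H^1$ in $x$. The fields $\ep^{-1}(\cE Tf)(x/\ep)$ converge to $f$ strongly in the two-scale sense; this is clear for continuous $f$, and follows in general by density. For $h/\ep\to\theta_0>0$ we thus obtain the strong convergence statement of \cite[Theorem 3.1]{CE}, and its weak counterpart follows by duality.

\begin{proof}
Let $\|f\|_{\mathcal H}=1$. By \eqref{lip} and Parseval's identity, $\|PTk-TP(0)k\|_\mu$ is controlled by the differences between $Tk$ and its two unit shifts. Hence
\begin{equation}\label{commute}
\|PTk-TP(0)k\|_\mu\le C\mathsf m_k(\ep),\qquad k\in\mathcal H .
\end{equation}
Write $R^0f=u_0+U$ and $v=\ep u_0(\ep\,\cdot)$. Then $\|v-Tu_0\|_\mu+\mathsf m_{u_0}(\ep)\le C\ep$, and \eqref{commute} gives
\[
TU=P(Tf-v)+O(\ep+\mathsf m_f(\ep)).
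\]
Put $k=f-u_0-U$. Comparing $\vp\in H_0^1(\Omega_\ep)$ with its cell averages, we find
\[
\ep^{-2}\fth(v,\vp)=\ep\int\langle k\rangle(\ep y)\cdot\vp\dd y=(Tk,\vp)_\mu+O(\|\nabla\vp\|).
\]
Thus $v=G(Tf-TU)+O(\ep)$. The stability of \eqref{system} yields
\begin{equation}\label{intertwine}
\|\Rh Tf-TR^0f\|_\mu\le C(\ep+\mathsf m_f(\ep)).
\end{equation}
For integers $n\ge1$ with $n\ep\le c$, the boundary layer of $\Omega$ of width $n\ep$ consists of a fixed number of pieces, each of which is moved out of $\Omega$ by a shift of length $Cn\ep$. So the norm of $f$ on this layer is at most $Cn\,\mathsf m_f(\ep)$. Summation against the exponential weight gives $\|\rho Tf\|_\mu\le C(\ep+\mathsf m_f(\ep))$. It remains to apply Theorem \ref{main}(iii).
\end{proof}

\section{Convergence of spectra}\label{s4}

We state the results for the solution operators. A point $s>0$ of their spectrum corresponds to the point $s^{-1}-1$ in the spectrum of the elasticity operator.

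\subsection{Spectrum of the limit operator}

For a rigid network put
\[
\Sigma=\Sp R^0\cup\Sp P,\qquad\text{where}\quad \Sp P=\bigcup_{\kappa\in Q^*}\Sp P(\kappa).
\]
If $\Omega$ is bounded, then $G^0$ is compact, and hence so is $R^0-P(0)$. By Weyl's theorem, $\Sp R^0$ is then countable. The set $\Sp P$ need not be.

\begin{Prop}\label{band}
Let $F_1=F^\times$, and let $A_0,A_1$ be arbitrary. Then $\Sp P$ contains an interval of positive length for every $\theta$ outside a bounded set that has no accumulation point in $(0,\infty)$.
\end{Prop}

\begin{proof}
The ordered eigenvalues of $P(\kappa)$ are continuous in $\kappa$. So it suffices to show that their sequences differ at $\kappa'=(\pi,0)$ and $\kappa''=(\pi,\pi)$.

First let $\theta$ be large, and give $W^0(\kappa)$ the form $\mathfrak q=\fb+\theta\|\cdot\|_\mu^2$. Its solution operator is a fixed function of $P(\kappa)$. It equals $S_0+S(\kappa)$, where $S_0$ corresponds to the fields that vanish on $F_1$, and $S(\kappa)$ to their $\mathfrak q$-orthogonal complement. The eigenvalues of $S_0$ are independent of $\kappa$. By Ky Fan's maximum principle, $\tr S(\kappa)$ is the sum of the differences between the ordered eigenvalues of $S_0+S(\kappa)$ and those of $S_0$. It is thus enough to show that $\tr S(\kappa')$ and $\tr S(\kappa'')$ are finite and distinct.

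A field $U$ in the complement minimises $\fa_0(U)+\frac\theta2\|U\|^2$ among the fields with the same trace $w$. Compare it with the extension $(1-r)w$ to collars of width $c\theta^{-1/2}$. This bounds the minimum by $C\theta^{1/2}\|w\|^2_{H^1(F_1)}$. With integrals taken over one period, we deduce
\[
\|U\|_\mu^2=\frac12\int|w|^2\dd\lambda+O(\theta^{-1/2})\|w\|_{H^1(F_1)}^2,\qquad
\mathfrak q(U)=(1+O(\theta^{-1}))\frac{\theta^2}6\int K|w_\nu''|^2\dd\lambda .
\]
The embedding $H^2(I)\subset H^1(I)$ is Hilbert--Schmidt. By the min-max principle, $\theta^2\tr S(\kappa)/3$ therefore tends, as $\theta\to\infty$, to the trace of the form $\int|w|^2$ relative to $\int K|w_\nu''|^2$.

The space of traces $w$ is the orthogonal sum of the spaces $H_0^2(I)$, whose contribution is independent of $\kappa$, and the space of piecewise cubics. A cubic with zero end values and end slopes $\omega_p,\omega_q$ satisfies
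\[
\int_I|w_\nu''|^2=\frac4\ell\bigl(|\omega_p|^2+|\omega_q|^2+{\rm Re}\,\omega_p\bar\omega_q\bigr),\qquad
\int_I|w_\nu|^2=\frac{\ell^3}{105}\bigl(|\omega_p|^2+|\omega_q|^2-\tfrac32{\rm Re}\,\omega_p\bar\omega_q\bigr).
\]
The cubics thus contribute $\tr(\mathsf K^{-1}\mathsf M)$, where $\mathsf K$ and $\mathsf M$ are the $2\times2$ stiffness and mass matrices. Index $1$ refers to the corner node and index $2$ to the central node.

At $\kappa'$ and at $\kappa''$ the slopes at the four corners of $Q$ have sum zero, so $\mathsf M$ is diagonal. At $\kappa'$ opposite corners have opposite slopes, so $\mathsf K$ is diagonal too. On passing from $\kappa'$ to $\kappa''$, the diagonal entries change only through the vertical link: $\mathsf K_{11}$ strictly decreases and $\mathsf M_{11}$ strictly increases. Since $(\mathsf K^{-1})_{jj}\ge1/\mathsf K_{jj}$, the trace strictly increases. This proves the claim for large $\theta$.

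Finally, the embedding $W^0(\kappa)\subset L^2(Q,\mu)$ has singular values $O(n^{-1/2})$, and $\fb$ is a polynomial in $\theta$. Hence $\tr P(\kappa)^m$ is real-analytic in $\theta>0$ for each integer $m\ge2$. Suppose that the two eigenvalue sequences coincided on a set of $\theta$ with an accumulation point in $(0,\infty)$. Then all these traces would coincide for all $\theta$, and so would the sequences. This contradicts the case of large $\theta$.
\end{proof}

\subsection{Proof of spectral convergence}

\begin{Thrm}\label{spectra}
{\rm(i)} For a rigid network and $\Omega=\R^2$, the Hausdorff distance between $\Sp R_{\R^2}$ and $\Sigma$ is at most $C(\ep^{2/3}+h)$.

{\rm(ii)} Let the network be rigid, let $\Omega$ be bounded, and let $h/\ep\to\theta_0\in(0,\infty)$. Take $\Sigma$ at $\theta=\theta_0$. Then every point of $\Sigma$ is a limit of points of $\Sp R_{\Omega_\ep}$. If eigenvalues converge to a point outside $\Sigma$, then their normalised eigenfunctions $f_\ep$ keep mass in the boundary layer: $\liminf\|\rho f_\ep\|_{\mu^h}>0$. The same holds for $\widehat R$.

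{\rm(iii)} For every network, rigid or not, $\Sp R_{\R^2}$ has a Hausdorff limit as $\ep\to0$ and $h/\ep\to\theta_0\in(0,\infty)$.
\end{Thrm}

In the setting of Proposition \ref{band}, part (ii) shows that the limit spectrum of $\widehat R$ contains an interval, whereas the two-scale spectrum is countable. The compactness of eigenfunctions stated in \cite[Theorem 4.1]{CE} would place every limit point in the countable set $\Sp R^0\cup\Sp P(0)$. It therefore fails for $F^\times$. We do not claim that the exponent $2/3$ in (i) is optimal.

\begin{proof}
Since $\cE$ is an isometry, it does not affect the spectra, all of which contain $0$.

(i) Write a $\kappa$-quasiperiodic field as $e^{i\kappa\cdot y}(v+v')$, with $v$ constant and $v'$ periodic of zero Lebesgue mean. The two parts are $\fth$-orthogonal, and the second has $\fth$-energy at least $c\|v'\|_\mu^2$. By \eqref{var}, the fibres of $G$ satisfy
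\begin{equation}\label{Gfibre}
G(\kappa)=e^{i\kappa\cdot y}(1+A(\kappa/\ep))^{-1}\langle e^{-i\kappa\cdot y}\,\cdot\,\rangle+O(\ep^2).
\end{equation}
Under the Fourier transform in $x$, the operator $R^0$ has the symbol $R^0(\xi)=\cF\bigl((1+A(\xi))^{-1}\langle\cdot\rangle,P(0)\bigr)$. By \eqref{lip} and \eqref{Gfibre},
\[
\Rh(\kappa)=O(\ep^{2/3})+\begin{cases}R^0(\kappa/\ep),&|\kappa|\le\ep^{2/3},\\ P(\kappa),&|\kappa|\ge\ep^{2/3}.\end{cases}
\]
The remaining operators are $R^0(\xi)$ with $|\xi|\ge\ep^{-1/3}$ and $P(\kappa)$ with $|\kappa|\le\ep^{2/3}$. They equal $P(0)+O(\ep^{2/3})$, and so does $\Rh(\kappa)$ for $|\kappa|=\ep^{2/3}$. Now apply Theorem \ref{main}(ii).

(ii) The operators $P$, $\Rh$, $R^0$ and $\Rn$ are norm-continuous in $\theta>0$, uniformly in $\ep$. So we may take $\theta=\theta_0$ in them. Points of $\Sp R^0$ are limits by Corollary \ref{twoscale}.

For $s\in\Sp P$, take a compactly supported approximate eigenfunction $g$ of $P$. Shift it by integer vectors so that $\|\rho g\|_\mu\to0$. The operator $G$ is dominated by its whole-plane version, which commutes with these shifts and tends strongly to zero by \eqref{Gfibre}. Thus $\Rh g=Pg+o(1)$. By Theorem \ref{main}(iii), $\cE g$ is an approximate eigenfunction of $R_{\Omega_\ep}$.

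Now let eigenvalues tend to $s\notin\Sp P$, and suppose that $\|\rho f_\ep\|_{\mu^h}\to0$ along a subsequence. We show that $s\in\Sp R^0$. Put $g=\cE^*f_\ep$ and $\Rh g=v+U$, as in \eqref{system}. By Theorem \ref{main}(iii), $v+U=sg+o(1)$ and $\liminf\|g\|_\mu\ge s>0$. Hence
\[
(s-P)(g-v)=(1-s)v+o(1).
\]
By Rellich's theorem, $v=Tv^*+o(1)$ along a further subsequence, for some $v^*\in L^2(\Omega)$. Then \eqref{commute} gives $g=Tg^*+o(1)$, where $g^*=v^*+(1-s)(s-P(0))^{-1}v^*$. So $g^*\ne0$, and \eqref{intertwine} yields $R^0g^*=sg^*$. The proof for $\widehat R$ is identical.

(iii) Give the space $W(\kappa)$ of quasiperiodic fields the form $\fb+\|\cdot\|^2_\mu$. Let $\iota$ be its embedding into $L^2(Q,\mu)$, and let $\Gamma$ be evaluation at the nodes in $Q$, which is onto. Let $\mathsf T(\kappa)$ be the matrix of $\ft$; its entries are trigonometric polynomials. With $\mathsf X=(1+\ep^{-2}\mathsf T(\kappa))^{-1}$, the fibre of $\Rn_{\R^2}$ is
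\[
\iota\bigl[1-\Gamma^*(1-\mathsf X)\bigl(\mathsf X+\Gamma\Gamma^*(1-\mathsf X)\bigr)^{-1}\Gamma\bigr]\iota^* .
\]
The inverse here exists for every matrix $0\le\mathsf X\le1$. Indeed, pairing $(\mathsf X+\Gamma\Gamma^*(1-\mathsf X))z=0$ with $(1-\mathsf X)z$ gives $(1-\mathsf X)z=0$, and then $z=0$. The spaces $W(\kappa)$ are parametrised continuously by $\cL(e^{i\kappa\cdot p}z_p)+e^{i\kappa\cdot y}U$, with $z$ periodic and $U\in W^0(0)$. So the displayed operator is a norm-continuous function of $(e^{i\kappa_1},e^{i\kappa_2},\mathsf X)$ on a compact set.

As $\kappa$ varies, these triples form a compact set $\mathcal X_\ep$. By the Tarski--Seidenberg theorem, the distance from a fixed point to $\mathcal X_\ep$ is a semialgebraic function of $\ep$. It is bounded, and such a function is monotone near $0$ \cite{BCR}. So the distance functions converge pointwise, and hence locally uniformly. Thus $\mathcal X_\ep$ has a Hausdorff limit, and therefore so does $\Sp\Rn_{\R^2}$. Theorem \ref{main}(i) completes the proof.
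\end{proof}

\subsection{Optimality of the main result}

\begin{Prop}\label{sharp}
Let $h=\theta\ep$ with $\theta>0$ fixed.

{\rm(a)} For $F_1=F^\times$, isotropic $A_0,A_1$ and $\Omega=\R^2$, the error in Theorem \ref{main}(ii) is at least $c\ep$. This remains true if $\cE$ is replaced by any isometry that commutes with integer shifts.

{\rm(b)} Let $\Ah$ be positive definite. Suppose that for some $\kappa\in Q^*\setminus\{0\}$ there is a non-zero $\kappa$-quasiperiodic nodal field that elongates no link. Then for $\Omega=\R^2$ the error in Theorem \ref{main}(ii) does not tend to zero.

{\rm(c)} Let $\Omega=(0,1)^2$, and let a face of a rigid network meet the positive $y_2$-axis. Then $R_{\Omega_\ep}-\cE\Rh\cE^*$ does not tend to zero in norm, even after compression to $L^2(\Omega_\ep,\mu^h)$.
\end{Prop}

\begin{proof}
In (a) and (b) the fibres of the solution operators are continuous in $\kappa$, so it suffices to examine one of them.

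(a) Consider the fields that are invariant under reflection in every line of $F^\times$. They are $2\Z^2$-periodic and reduce the elasticity operator on the corresponding torus. Let $\lambda_\ep$ be its lowest eigenvalue on these fields, with normalised eigenfunction $\vp$.

The triangle $Y^h$ is homothetic to $Y$. Its first Dirichlet eigenvalue for $A_0$ is thus $\lambda_*^h=\lambda_*(1-h/r_*)^{-2}$, where $\lambda_*$ is that of $Y$ and $r_*$ is the inradius of $Y$. Reflecting the Dirichlet eigenfunction gives $\lambda_\ep\le\lambda_*^h$.

The construction in Lemma \ref{down} is local and commutes with reflections. Applied to $\vp$ on the torus, it gives an invariant beam field $w$. Such a field has $w_\nu=0$ and vanishes at the nodes, so $w=0$. With $\alpha^2=\fa_1^h(\vp)$, Lemma \ref{close} gives $d(\vp,0)\le C\ep\alpha$. By \eqref{fill}, $\vp$ is within $C\ep\alpha$ of a field that vanishes on $F_1^h$, both in $H^1(F_0^h)$ and in $L^2(\mu^h)$. Therefore
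\[
\lambda_\ep\ge\alpha^2+\lambda_*^h-C\ep\alpha\ge\lambda_*^h-C\ep^2 .
\]
So $\lambda_\ep=\lambda_*+2\lambda_*\theta\ep/r_*+O(\ep^2)$, and $(1+\lambda_\ep)^{-1}$ is an eigenvalue of a fibre with $\kappa\in\{0,\pi\}^2$. By \eqref{Gfibre}, these four fibres of $\Rh$ are within $O(\ep^2)$ of compact operators independent of $\ep$. Their spectra are therefore at distance at least $c\ep$ from $(1+\lambda_\ep)^{-1}$.

(b) Let $\widetilde P(\kappa)$ be the solution operator of $\fb+\|\cdot\|_\mu^2$ on $\{u\in W(\kappa):\ft(u)=0\}$. This space is strictly larger than $W^0(\kappa)$. Hence $\Rn(\kappa)\ge\widetilde P(\kappa)\ge P(\kappa)$ and $\widetilde P(\kappa)\ne P(\kappa)$. On the other hand, $\Rh(\kappa)\to P(\kappa)$ by \eqref{Gfibre}. The claim follows from Theorem \ref{main}(i).

(c) Let $\gamma$ be a closed segment of the positive $y_2$-axis inside the face. Let $V\in W^0$ represent the functional $\Phi\mapsto\int_\gamma\Phi_1$ with respect to $\fb+\|\cdot\|_\mu^2$. Then $\int_\gamma V_1>0$. So the restriction $g$ of $V$ to some closed disc in the open positive quadrant is non-zero, and
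\[
\int_\gamma(Pg)_1=(g,V)_\mu>0 .
\]
As in the proof of Theorem \ref{spectra}(ii), $\Rh g\to Pg$, and so $\cE\Rh g\to Pg$ in $L^2$ near $\gamma$. The fields $R_{\Omega_\ep}\cE g$ are bounded in $H^1$ near $\gamma$ and vanish on $\gamma$. They cannot therefore converge to $Pg$ on the side $y_1>0$.
\end{proof}

\end{document}
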